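\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd}
\usepackage[mathscr]{eucal}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbf R}
\newcommand{\Z}{\mathbf Z}
\newcommand{\A}{\mathscr A}
\newcommand{\di}{\mathrm d}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\interior}{int}

\begin{document}

\title{Contact homology and small loops of Legendrian knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of K\'alm\'an's theorem that the monodromy of a loop of Legendrian knots on Chekanov--Eliashberg contact homology is a homotopy invariant, over $\Z_2$ and over $\Z[t,t^{-1}]$. The proof does not classify the bifurcations of codimension two, computes no monodromy around them, and uses no holomorphic curves. One quotient construction shows that all small loops act trivially near any knot whose projection has finitely many multiple points, however degenerate these may be.
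\end{abstract}

\maketitle

\section{Introduction}

Give $\R^3$ the contact form $\alpha=\di z-y\,\di x$, and call a knot Legendrian if $\alpha$ vanishes on it. The path components of the space of such knots (unparametrized, with the $C^\infty$ topology) are the Legendrian knot types. To a Legendrian knot $L$ with generic $xy$--projection, Chekanov \cite{Ch} associated a differential graded algebra (DGA) over $\Z_2$, which Etnyre, Ng and Sabloff \cite{ENS} lifted to $\Z[t,t^{-1}]$. Its homology $H(L)$ is the contact homology of $L$.

Each Reidemeister move of the projection induces an isomorphism of contact homologies. A generic loop of knots based at $L$ therefore induces an automorphism of $H(L)$, its monodromy. K\'alm\'an \cite{K} proved that this depends only on the homotopy class of the loop. He used it to find loops of torus knots that can be contracted through smooth knots but not through Legendrian ones. Our purpose is to give a simpler proof of his invariance theorem.

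\subsection{Statement of the result}

\begin{theorem}[{K\'alm\'an \cite[Theorem 1.1]{K}}]\label{thm:main}
Take coefficients in $R=\Z_2$ or $R=\Z[t,t^{-1}]$. Let $\mathscr L$ be a Legendrian knot type and let $L\in\mathscr L$ be generic. Then homotopic generic loops based at $L$ have the same monodromy, and monodromy defines a homomorphism
\[\mu\colon\pi_1(\mathscr L,L)\to\Aut(H(L))\]
to the group of graded $R$--algebra automorphisms of $H(L)$.
\end{theorem}

The idea is as follows. Suppose first that a loop only moves strands inside a rectangle, where they run from left to right and could be pulled apart so as to have no crossings. Divide the DGA by the crossings in the rectangle at which the vertical distance between two strands has a local maximum. This does not change the homology, and the quotient is generated by the crossings outside the rectangle. The loop fixes those, so its monodromy is trivial. Every small loop can be brought into this position by adding crossings next to the places where its moves occur. Since distant moves commute, doing so only conjugates the monodromy. Finally, a contractible loop is a product of conjugates of small ones.

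Section \ref{sec:earlier} compares this argument with earlier ones. Section \ref{sec:prelim} recalls the definition of monodromy, and section \ref{sec:proof} contains the proof.

\subsection{Earlier work}\label{sec:earlier}

The proof in \cite[section 3.2]{K} starts from the list of codimension two singularities of plane curves and their versal deformations. Besides pairs of simultaneous moves, this gives six kinds of quadruple points, three kinds of degenerate triple points and two kinds of cubic tangencies. The chain maps are then composed around each of these, keeping track of signs and powers of $t$, and in one case a chain homotopy has to be found. Of this analysis we retain only the fact that distant moves commute, which we reprove as Lemma \ref{lem:distant}.

There is also an analytic route. An isotopy gives an exact Lagrangian concordance. Ekholm, Honda and K\'alm\'an \cite{EHK} show that isotopic concordances induce chain homotopic maps, and they use flow trees to identify these with the combinatorial ones modulo $2$. Karlsson \cite{Kar} orients the relevant moduli spaces. See \cite{CN,OP} for later applications to loops. That approach is more general than ours, but it rests on compactness, transversality and gluing for holomorphic discs. From the literature we need only the DGA, the chain maps of single moves (Theorem \ref{thm:moves}), and general position for paths. All three are already required to define monodromy.

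Our ingredients have precedents. The cancellation of two crossings is described as a quotient of the DGA by Rutherford and Sullivan \cite[Theorem 2.1]{RS}, following \cite[section 8.4]{Ch}. Extra crossings are used to isolate part of a diagram in the splashes of Fuchs \cite{F} and the dips of Sabloff \cite{S}. The strategy also resembles Bar-Natan's treatment of movie moves in Khovanov homology \cite[section 8]{BN}, where crossings are added at the boundary of a tangle to reduce it to one without crossings. What we believe to be new is the quotient in Lemma \ref{lem:box} and its use in Proposition \ref{prop:small}.

\section{Preliminaries}\label{sec:prelim}

This material is due to \cite{Ch,ENS}. Knots are oriented, although over $\Z_2$ the orientation plays no role and may be omitted.

\subsection{Knot projections}

The projection $\pi(x,y,z)=(x,y)$ immerses every Legendrian knot $L$ in the plane. We call $L$ \emph{generic} if the only multiple points of $\pi(L)$ are transverse double points, the \emph{crossings}. A rotation of the plane changes $y\,\di x$ by an exact form, so it lifts to a diffeomorphism of $\R^3$ that preserves $\alpha$. We are therefore free to rotate diagrams.

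A path of knots is \emph{generic} if its endpoints are generic and its diagram changes by planar isotopy, except for finitely many Reidemeister moves that occur one at a time. These are \emph{triangle moves}, \emph{deaths} of a bigon, and their inverses, \emph{births}. By \emph{general position} we mean the standard fact that a small perturbation makes a map of a finite graph into $\mathscr L$ generic at the vertices and along the edges. The perturbation can be confined to a neighborhood of the parameter values and the points of the plane where genericity fails. This is Thom's transversality theorem, because up to rotation a short Legendrian arc has the form $x\mapsto(x,f'(x),f(x))$ with $f$ arbitrary.

The \emph{height} $h(a)>0$ of a crossing $a$ is the distance between its two preimages. Each quadrant at $a$ has a \emph{Reeb sign}. It is positive if the counterclockwise boundary of the quadrant passes at $a$ from the lower strand to the upper one, and negative otherwise. Opposite quadrants have equal signs and adjacent ones have different signs. By Stokes' theorem, the area of an immersed polygon with sides on $\pi(L)$ and convex corners is
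\begin{equation}\label{eq:area}
\sum_{\text{positive corners}}h\ -\sum_{\text{negative corners}}h .
\end{equation}
In particular, the triangle or bigon that vanishes in a move has corners of both signs.

\subsection{The DGA and its chain maps}

For generic $L$, the DGA $\A(L)$ is the free associative unital $R$--algebra on the crossings. It is graded, and $t$ has even degree. The differential $\partial a$ of a crossing is a sum over the immersed polygons with a positive corner at $a$ and all other corners negative. Each contributes the word of its negative corners, multiplied by a unit of $R$. A planar isotopy of the diagram does not change $\A(L)$. We give a crossing the same name for as long as it persists.

\begin{theorem}[{\cite[section 8]{Ch}, \cite[section 6]{ENS}}]\label{thm:moves}
Let $\A$ and $\A'$ be the DGAs before and after a move. The following algebra homomorphisms $\A\to\A'$ are DGA morphisms.
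\begin{enumerate}
\item For a triangle with one positive corner, the map that fixes every crossing.
\item For a triangle with a negative corner $a$ and positive corners $b,c$, the map that sends $a$ to $a+\kappa\,cb$ and fixes the other crossings. The order of the factors and the unit $\kappa\in R$ are determined by the oriented diagram near the triangle and the cyclic order in which the knot runs through its sides.
\item For the death of a bigon with positive corner $a$ and negative corner $b$, the map $\tau$ that fixes the surviving crossings and has $\tau(a)=0$, $\tau(b)=\mp v$. Here $\partial a=\pm b+v$, and $v$ lies in the subalgebra $\mathscr S$ generated by the surviving crossings.
\end{enumerate}
\end{theorem}

A triangle move and its reverse give inverse maps.\footnote{Only (2) over $\Z[t,t^{-1}]$ needs comment. There $\kappa$ is $-t^k$ times the orientation signs of three quadrants, one at each corner, and the reverse move uses the same $k$ and the opposite quadrants. The orientation signs of opposite quadrants at a crossing $q$ have product $-(-1)^{|q|}$ \cite[section 3.2]{ENS}. Since $|a|+|b|+|c|$ is even, $\kappa$ changes sign.} Write $\langle X\rangle$ for the two-sided ideal generated by a set $X$ of homogeneous elements and their differentials. A surjective DGA morphism $\varphi$ maps $\langle X\rangle$ onto $\langle\varphi(X)\rangle$. The next lemma is part of Chekanov's invariance theorem, and we include a proof for completeness.

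\begin{lemma}\label{lem:death}
For a death we have $\A=\mathscr S\oplus\langle a\rangle$ and $\ker\tau=\langle a\rangle$, and $\tau$ induces an isomorphism on homology.
\end{lemma}

\begin{proof}
The algebra $\A$ is freely generated by $a$, $e=\partial a$ and the survivors, and $\tau$ kills $a$ and $e$. This proves the first two claims. As $\tau$ is onto, it remains to show that $\langle a\rangle$ is acyclic.

Just before the move the bigon is the smallest region, so by \eqref{eq:area} each word in $v$ has total height at most $h(b)$. Give $a$ and $e$ the weight $h(b)$, give each survivor its height as weight, and add weights in words. By \eqref{eq:area} and $b=\pm(e-v)$, the differential lowers the weight of every survivor. Hence $\partial$ agrees, up to terms of lower weight, with the derivation $\partial_0$ that sends $a$ to $e$ and kills $e$ and the survivors. For words $w\in\mathscr S$ and $w'\in\A$ in these generators, put
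\[K(waw')=0,\qquad K(wew')=(-1)^{|w|}waw'.\]
Then $\partial_0K+K\partial_0=\id$ on $\langle a\rangle$. So the null-homotopic chain map $\partial K+K\partial$ is the identity plus a map that lowers weight. It is invertible, because only finitely many words lie below any given weight. Thus $\langle a\rangle$ is acyclic.
\end{proof}

\begin{definition}
The \emph{holonomy} of a triangle move or a death is the isomorphism on homology induced by its map in Theorem \ref{thm:moves}. The holonomy of a birth is the inverse of that of the reverse death. The holonomy $\gamma_*$ of a generic path $\gamma$ is the composition of the holonomies of its moves. For a loop it is called the \emph{monodromy}.
\end{definition}

This is the monodromy of \cite{K}, where a birth is represented by an explicit right inverse of $\tau$. We compose paths from right to left, like maps.

\section{The monodromy invariant}\label{sec:proof}

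We first show that distant moves commute, and that loops supported in certain rectangles have trivial monodromy. In section \ref{sec:small} we combine these facts to treat all small loops. In section \ref{sec:contractible} we cut a null-homotopy into small pieces. The same argument serves both coefficient rings.

\subsection{Distant moves}

\begin{lemma}\label{lem:distant}
If two moves take place independently in disjoint discs of the plane, then performing them in either order gives the same holonomy.
\end{lemma}

\begin{proof}
The four diagrams form a square of isomorphisms, so we may check commutativity starting from any corner. Choose one from which neither move is a birth, and let $\A$ be its DGA. Let $\mathscr S\subset\A$ be the subalgebra generated by the crossings that survive both moves, and let $X$ be the set of positive corners of the vanishing bigons. By the formulas of Theorem \ref{thm:moves}, the two compositions of chain maps agree on $\mathscr S$ and vanish on $\langle X\rangle$. So it suffices to see that $\A=\mathscr S+\langle X\rangle$.

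With no death this is trivial, and with one it is Lemma \ref{lem:death}. If $X=\{a_1,a_2\}$, then by the same lemma the first death has kernel $\langle a_1\rangle$ and maps $\mathscr S+\langle a_2\rangle$ onto its whole target. The claim follows.
\end{proof}

\subsection{Boxes}

A \emph{box} for a Legendrian knot is a compact rectangle $I\times Y$ in the $xy$--plane over which the knot consists of arcs $x\mapsto(x,f_i'(x),f_i(x))$, $x\in I$, such that
\begin{equation}\label{eq:box}
f_1(x)>\dots>f_n(x)\quad\text{and}\quad f_i'(x)\in\interior Y\qquad\text{for all $x$ and $i$.}
\end{equation}
If we replace $f=(f_1,\dots,f_n)$ by another smooth solution of \eqref{eq:box} that equals $f$ near $\partial I$, we get another Legendrian knot. We call this a \emph{modification in the box}. The conditions \eqref{eq:box} are convex, $C^1$--open and pointwise in $x$.

\begin{lemma}\label{lem:box}
Let $L_0$ be a generic knot, and choose finitely many disjoint boxes for it that contain no crossings. Let $\mathscr C$ be the set of all modifications of $L_0$ in these boxes. Then every generic loop in $\mathscr C$ has trivial monodromy.
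\end{lemma}

\begin{proof}
All knots in $\mathscr C$ have the same crossings outside the boxes, which we call \emph{outer}, and all moves occur inside the boxes. There the strands are graphs over the $x$--axis, so each crossing has a left, a right, a top and a bottom quadrant. Call a crossing in a box a \emph{peak} if its left and right quadrants are positive. (Peaks are the local maxima of the functions $f_i-f_j$ with $i<j$.) Whether a crossing is a peak does not change while it persists. For generic $L\in\mathscr C$, put
\[J(L)=\langle\text{peaks of }L\rangle,\qquad Q(L)=\A(L)/J(L).\]

We claim that the map of a death or triangle move from $L$ to $L'$ induces an isomorphism $Q(L)\to Q(L')$.

A bigon occupies the left or right quadrant at each of its corners. So in a death, the positive corner $a$ is a peak and the negative corner is not. Hence $\tau$ maps $J(L)$ onto $J(L')$, and its kernel $\langle a\rangle$ lies in $J(L)$. This proves the claim for deaths.

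The map of a triangle move is an isomorphism. It fixes every peak, unless it has the form $a\mapsto a+\kappa\,cb$ with $a$ a peak. Now a triangle whose sides are graphs occupies the right quadrant at its leftmost corner and the left quadrant at its rightmost corner. If the negative corner $a$ is a peak, it must therefore be the middle corner. Then the positive corners $b$ and $c$ are the extreme ones, so they are peaks too. In every case $J(L)$ is mapped onto $J(L')$, and the claim is proved.

These isomorphisms fix the classes of the outer crossings, and so do their inverses, which we use for births. Thus a generic path $\gamma$ in $\mathscr C$ from $L$ to $L'$ gives a DGA isomorphism $\bar\gamma\colon Q(L)\to Q(L')$ that fixes the outer crossings and makes the diagram
\[\begin{CD}
H(L)@>{\gamma_*}>>H(L')\\
@V{p_L}VV @VV{p_{L'}}V\\
H(Q(L))@>{\bar\gamma_*}>>H(Q(L'))
\end{CD}\]
commute, where the vertical maps are induced by the projections.

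By convexity and general position, there is such a path from $L$ to $L_0$. Since $L_0$ has only outer crossings, $Q(L_0)=\A(L_0)$. It follows that $p_L$ is an isomorphism and that $Q(L)$ is generated by the outer crossings. If now $\gamma$ is a loop at $L$, the second fact gives $\bar\gamma=\id$, and then the first gives $\gamma_*=\id$.
\end{proof}

The following example is not needed for the proof, but it shows how the two lemmas will work together.

\begin{example}
Near a cubic tangency, two strands cross at $a,b,c$, from left to right. Suppose that $a$ and $c$ are the peaks. The crossing $b$ can die with either of them, and the two chain maps differ. Create two more crossings $d,d'$ further to the right. After either death we can cancel the remaining one of $a,c$ against $d$, and both compositions are the quotient by $\langle a,c\rangle$. The last cancellation is an isomorphism on homology, so the two deaths have the same holonomy. By Lemma \ref{lem:distant}, this was already so before $d$ and $d'$ were created.
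\end{example}

\subsection{Small loops}\label{sec:small}

\begin{proposition}\label{prop:small}
Let $L$ be a Legendrian knot, not necessarily generic, such that $\pi(L)$ has finitely many multiple points. Then $L$ has a neighborhood in which every generic loop has trivial monodromy.
\end{proposition}

\begin{proof}
Rotate the plane so that no branch at a multiple point has its tangent parallel to the $y$--axis. Choose disjoint boxes, one centered at each multiple point. The constructions below are made in all boxes at once. We write them for one box $I\times Y$, with functions $f=(f_1,\dots,f_n)$ and with its multiple point over $x=0$. Thus the numbers $f_i'(x)$ are all equal for $x=0$ and are distinct for $x\ne0$.

\smallskip
\emph{Step 1: a box without crossings.} Let $\psi$ be a smooth function that is supported in $(-2,2)$ and equals $1$ on $[-1,1]$, and put $g_\delta(x)=x\,\psi(x/\delta)$. Fix $\Delta>0$ with $[-2\Delta,2\Delta]\subset I$. The functions $g_\delta$ with $0<\delta\le\Delta$ are uniformly bounded in $C^1$. So we can choose a vector $\eta\in\R^n$ with distinct entries, small enough that $f+\eta g_\Delta$ and all the $f+\eta(g_\Delta-g_\delta)$ satisfy \eqref{eq:box}. The entries of $(f+\eta g_\Delta)'$ are distinct at $x=0$. Fix $\delta<\Delta$ so that they are distinct throughout $[-2\delta,2\delta]$.

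The functions $\xi_s=s\,\eta(g_\Delta-g_\delta)$, $0\le s\le1$, vanish on $[-\delta,\delta]$ and near $\partial I$. Keeping these properties and $\xi_0=0$, perturb them slightly so that the path $f+\xi_s$ is generic away from $x=0$. Let $L_0$ be the modification of $L$ given by
\[f+\xi_1+\eta g_\delta .\]
This is $C^1$--close to $f+\eta g_\Delta$, so $[-2\delta,2\delta]\times Y$ is a box for $L_0$ without crossings. Over the rest of $I$ the knot $L_0$ is given by $f+\xi_1$, so it is generic.

\smallskip
\emph{Step 2: cutting off the loop.} If $\tilde L$ is close to $L$, then $I\times Y$ is a box for $\tilde L$ as well, with functions $\tilde f$ close to $f$. Compare $\tilde L$ with the modification of $L$ given by
\[f+\zeta,\qquad \zeta(x)=\psi(2x/\delta)\,\bigl(\tilde f(x)-f(x)\bigr).\]
For $\tilde L$ in a small enough neighborhood $U$ of $L$, both knots are so close to $L$ that all their multiple points lie in the rectangles $(-\delta/2,\delta/2)\times Y$. There the two knots coincide, and elsewhere their projections are nearby systems of disjoint arcs. So their diagrams differ by a small planar isotopy that is the identity near the multiple points. It therefore suffices to consider a generic loop of the form $f+\zeta_u$, $0\le u\le1$, with each $\zeta_u$ supported in $(-\delta,\delta)$.

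\smallskip
\emph{Step 3: moving the loop.} Consider the family
\[f+\xi_s+\zeta_u,\qquad (s,u)\in[0,1]^2 .\]
It equals $f+\zeta_u$ over $[-\delta,\delta]$ and $f+\xi_s$ over the rest of $I$. Hence it satisfies \eqref{eq:box}, and its non-generic members form finitely many lines $s=\text{const}$ and $u=\text{const}$. Where two of these lines meet, two moves take place independently in disjoint discs. The sides $u=0$ and $u=1$ of the square are the same path. Applying Lemma \ref{lem:distant} at each meeting point, we find that the loops $s=0$ and $s=1$ have conjugate monodromies.

The loop $s=0$ is the given one. The loop $s=1$ differs from $L_0$ by $\zeta_u-\eta g_\delta$, which is supported in $(-2\delta,2\delta)$. Its monodromy is trivial by Lemma \ref{lem:box}.
\end{proof}

\subsection{Contractible loops}\label{sec:contractible}

\begin{lemma}\label{lem:finite}
A continuous map $[0,1]^2\to\mathscr L$ can be replaced by one with the same boundary values such that, at each interior point, the projection of the knot has finitely many multiple points.
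\end{lemma}

\begin{proof}
We make the knots real analytic. Since the square is contractible, they have parametrizations $(x(\theta),y(\theta),z(\theta))$, $\theta\in S^1$, that vary continuously. Let $r$ be a continuous function on the square, equal to $1$ on the boundary and slightly less than $1$ inside. Multiply the $k$th Fourier coefficients of $x$ and $y$ by $r^{|k|}$. Then add $\lambda\dot x$ to $y$, where
\[\lambda=-\oint y\,\di x\Big/\oint\dot x^2\,\di\theta ,\]
so that again $\oint y\,\di x=0$. Recover $z$ from its old value $z(0)$ and $\di z=y\,\di x$. Nothing changes where $r=1$, and the change is uniformly $C^\infty$--small for $r$ near $1$. So we obtain a continuous family in $\mathscr L$ whose interior members are analytic.

Suppose that the projection of an analytic Legendrian knot $L$ has infinitely many multiple points. As $\pi|_L$ is an immersion, pairs of points with equal projections then accumulate at a pair of distinct points of $L$. By analyticity, the arcs of $L$ through these two points have the same projection near them, so they differ by a nonzero translation in the $z$ direction. Thus $L$ and its translate are analytic embedded circles that share an arc, and they must coincide. This is impossible, since $z$ is bounded on $L$.
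\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Every class in $\pi_1(\mathscr L,L)$ contains a generic loop, and holonomy respects concatenation and reversal of paths. So it is enough to show that a contractible generic loop $\gamma$ has trivial monodromy.

Extend $\gamma$ to a map of the square that sends the four corners to generic knots. By Lemma \ref{lem:finite}, we may assume that Proposition \ref{prop:small} applies to every knot in the image. By compactness, there is a grid so fine that each closed cell is mapped into one of the open sets provided by the proposition. Choose it so that its boundary vertices avoid the moves of $\gamma$. Put its interior vertices and edges in general position, by a perturbation so small that the boundary of each cell stays in its open set. Then the boundary of each cell has trivial monodromy. The monodromy of $\gamma$ is a product of conjugates of these, so it is trivial.
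\end{proof}

\begin{remark}
In section \ref{sec:proof} we used only that homology is a functor on DGAs that turns the maps $\tau$ into isomorphisms. The proof therefore also lifts $\mu$ to an action of $\pi_1(\mathscr L,L)$ on $\A(L)$ in the category of DGAs with quasi-isomorphisms inverted.
\end{remark}

\end{document}
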